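# A short self-contained proof of the Keller-type bounds for Dirac operators with rigid potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizutani and Schiavone proved Keller-type eigenvalue bounds for non-selfadjoint Dirac operators with rigid potentials. Their proof quotes several uniform resolvent estimates and an abstract Birman–Schwinger theory. We prove their theorem, including both endpoints and embedded eigenvalues, from textbook facts alone. The main simplification is an elementary inequality for the product of a Bessel and a Hankel function. It replaces the uniform Bessel asymptotics behind the estimates of Barceló–Ruiz–Vega and Frank–Simon.

## 1. Introduction

Let $D=-i\sum_{j=1}^n\alpha_j\partial_j+m\beta$ be the free Dirac operator on $\mathbb R^n$. Here $m\ge0$, and $\alpha_1,\dots,\alpha_n,\beta$ are anticommuting Hermitian matrices with square $I$. The spectrum of $D$ is $\Sigma=(-\infty,-m]\cup[m,\infty)$, and $D$ has no eigenvalues.

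A potential is *rigid* if $V=vB^*A$, where $v$ is a complex-valued function and $A,B$ are constant matrices of norm $1$ such that
$$A\alpha_jB^*=0\qquad(1\le j\le n).$$

Let $v^\sharp(x)=\operatorname{ess\,sup}_{|y|=|x|}|v(y)|$. Throughout, $p=\gamma+n/2$ and
$$
\|v\|_{X_\gamma}=\begin{cases}\|v\|_{L^p},&0\le\gamma\le\frac12,\\ \|v^\sharp\|_{L^p},&\frac12<\gamma<\frac n2,\\ \|v^\sharp\|_{L^{n,1}},&\gamma=\frac n2,\ n\ge2.\end{cases}
$$
Up to constant factors, the last two are the $L^p_\rho L^\infty_\theta$ and $L^{n,1}_\rho L^\infty_\theta$ norms of [MS]. Constants $C$ depend only on $n$ and $\gamma$. The operator $D_V=D+V$ is defined in Section 4.

**Main Theorem** ([MS, Theorem 2]). *Let $n\ge3$ and $m>0$, and let $V=vB^*A$ be rigid with $AB^*=0$.*

1. *If $0<\gamma\le n/2$ and $v\in X_\gamma$, then every eigenvalue $z$ of $D_V$ satisfies*
$$|z^2-m^2|^\gamma\le C\,m^p\,\|v\|_{X_\gamma}^p .$$
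2. *There is $c_n>0$ such that $m\|v\|_{L^{n/2}}<c_n$ implies $\sigma(D_V)=\sigma_c(D_V)=\Sigma$.*

### The known proof

Rigidity reduces the problem to estimates for $R_0(\lambda)=(-\Delta-\lambda)^{-1}$. This is the idea of [MS], and we keep it. The work lies in the results that [MS] then quote.

- For $\gamma\le1/2$ they use the Kenig–Ruiz–Sogge inequality [KRS], following Frank [F1].
- For $1/2<\gamma<n/2$ they use the mixed-norm resolvent estimate of Frank and Simon [FS, Theorem 4.3]. Its proof needs an appendix on Bessel integrals, based on order-uniform bounds from [BRV].
- For $\gamma=n/2$ they use the weighted Helmholtz estimate of Barceló, Ruiz and Vega [BRV].
- For the spectral conclusions they use the theory of Hansmann and Krejčiřík [HK].

This analysis cannot be replaced by matrix algebra, because in odd dimensions the Main Theorem implies the Schrödinger bounds of [F1, FS] (see Section 5.3). I know of no simpler earlier route. The later radial estimates of Cuenin and Keedle-Isack [CK] use the same Bessel bounds.

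### What is new

The two radial estimates are the longest part of the known proof. We replace both by Lemma 1, which follows from two monotone quantities, a convexity argument and the maximum principle. It needs no large-order asymptotics and no analysis of the transition region. The whole range $1/2<\gamma\le n/2$ then follows from Hölder's inequality. We do not recover the full theorem of [BRV], and it is not needed.

The real-variable facts in Steps 1–3 of the proof of Lemma 1 are essentially classical [W, §§8.5, 13.74], and our use of a Sonin function follows Krasikov [Kr]. Sharper bounds are known in the special case of equal, purely imaginary arguments [S]. I have not found the two-point inequality for complex arguments, or this application of it, in the literature.

The remaining steps are streamlined versions of known arguments, and we prove them in full.

- The range $\gamma\le1/2$ uses the analytic family of [KRS] in the weighted form of [FSa]; see also [C].
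- The spectral step uses Kato's resolvent formula [Ka] and a variant of [FS, Proposition 3.1].

Sections 2–4 prove the Main Theorem. Section 5 deduces the other eight theorems of [MS], with one necessary correction.

We use without proof only standard tools: the Hölder, Sobolev and Hardy–Littlewood–Sobolev inequalities, the maximum principle in a strip or half-plane, the heat kernel, and separation of variables. About Bessel functions we use only the equation, Wronskian, reflection formulas and leading asymptotics at *fixed* order [DLMF, §§10.2, 10.5, 10.7, 10.11, 10.17].

## 2. An inequality for Bessel functions

**Lemma 1.** *Let $\nu\ge0$, $0<r\le r'$, $\operatorname{Im}k\ge0$ and $k\ne0$. Then*
$$\frac\pi2\,\bigl|J_\nu(kr)H^{(1)}_\nu(kr')\bigr|\le|k^2r^2-\nu^2|^{-1/4}\,|k^2r'^2-\nu^2|^{-1/4}.\tag{1}$$

In words, the radial Green function is bounded by its WKB amplitude, with constant $1$.

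*Proof.* For $t\in\mathbb R$ put
$$q=e^{2t}-\nu^2,\qquad h=\sqrt{\pi/2}\,H^{(1)}_\nu(e^t),\qquad j=\operatorname{Re}h=\sqrt{\pi/2}\,J_\nu(e^t),\qquad\rho=|h|.$$
Bessel's equation and the Wronskian read
$$h''+qh=0,\qquad jh'-j'h=i.$$
In particular $\operatorname{Im}(\bar hh')=1$ and $\rho>0$. As $t\to+\infty$ we have $h\sim e^{-t/2}\exp\bigl(i(e^t-\nu\pi/2-\pi/4)\bigr)$.

**Step 1: $\rho\le q^{-1/4}$ where $q>0$.** Let $g=q^{-1/4}=e^{-t/2}(1-\nu^2e^{-2t})^{-1/4}$. By the binomial series, $g$ is a sum of decreasing exponentials with nonnegative coefficients. Hence $P=1+g^3g''$ is positive and decreasing.

Fix $\theta\in\mathbb R$, and put $u=\operatorname{Re}(e^{i\theta}h)$ and $W=gu'-g'u$. Then $(u/g)'=W/g^2$ and $W'=-Pu/g^3$. Therefore
$$S=\frac{u^2}{g^2}+\frac{W^2}{P}\qquad\text{satisfies}\qquad S'=-\frac{P'W^2}{P^2}\ge0 .$$
The function $u$ has arbitrarily large zeros, so by Rolle's theorem $W$ does too. At these zeros of $W$ we have $S\le\rho^2/g^2$, and $\rho/g\to1$. Thus $S\le1$ throughout, and $|u|\le g$. Taking the supremum over $\theta$ gives $\rho\le g$.

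**Step 2: $\rho'\le0$ on $\mathbb R$.** Differentiating $\rho^2=h\bar h$ twice and using $\operatorname{Im}(\bar hh')=1$ gives $\rho''=\rho^{-3}-q\rho$. This is nonnegative where $q\le0$, and by Step 1 also where $q>0$. So $\rho$ is convex. Since it tends to $0$ at $+\infty$, it is nonincreasing.

**Step 3: where $q<0$, $j$ is positive and increasing, and $j\rho\le|q|^{-1/2}$.** Here $\nu>0$. Near $-\infty$, both $j$ and $j'$ are positive and tend to $0$. They stay positive while $q<0$, because $j''=|q|j$. Also
$$(j'^2+qj^2)'=q'j^2\ge0,$$
so $j'\ge|q|^{1/2}j$. The Wronskian and Step 2 now give
$$\frac1{j\rho}=\Bigl|\frac{j'}j-\frac{h'}h\Bigr|\ge\frac{j'}j-\frac{\rho'}\rho\ge|q|^{1/2}.$$

**Step 4: real $k$.** Since $|j|\le\rho$, Steps 1 and 3 give $|j|\le|q|^{-1/4}$ everywhere. We claim that
$$|j(a)|\rho(b)\le|q(a)q(b)|^{-1/4}\qquad(a\le b).$$
If $q(b)>0$, this follows from Step 1. If $q(b)<0$, monotonicity gives $j(a)^2\rho(b)^2\le j(a)\rho(a)\,j(b)\rho(b)$, and Step 3 applies. This proves (1) for $k>0$. The case $k<0$ follows because $|J_\nu|$ and $|H_\nu^{(1)}|$ take the same values at $x>0$ and at $xe^{i\pi}$.

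**Step 5: complex $k$.** Fix $\nu,r,r'$ and consider
$$F(k)=(k^2r^2-\nu^2)(k^2r'^2-\nu^2)\Bigl(\frac\pi2J_\nu(kr)H^{(1)}_\nu(kr')\Bigr)^4 .$$
As $k\to0$, the Bessel product has a finite limit if $\nu>0$ and grows logarithmically if $\nu=0$. As $|k|\to\infty$ with $\operatorname{Im}k\ge0$, it is $O(|k|^{-1}e^{-(r'-r)\operatorname{Im}k})$. So $F$ is bounded and continuous on the closed upper half-plane, and holomorphic inside. By Step 4, $|F|\le1$ on $\mathbb R$. The maximum principle gives $|F|\le1$ everywhere. ∎

## 3. The resolvent estimates

For a weight $w\ge0$ and $\lambda\notin[0,\infty)$, write
$$N_w(\lambda)=\|w^{1/2}R_0(\lambda)w^{1/2}\|_{L^2\to L^2},\qquad\delta(\lambda)=\operatorname{dist}(\lambda,[0,\infty)).$$
For the weights below, multiplication by $w^{1/2}$ maps $H^1$ to $L^2$ by Sobolev's inequality, and $L^2$ to $H^{-1}$ by duality. So $N_w(\lambda)$ is finite. It is monotone in $w$.

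**Proposition 2.**

(a) *Let $n\ge3$ and $0\le\gamma\le n/2$, or let $n=2$ and $\gamma=1$. Then $N_w(\lambda)\le C|\lambda|^{-\gamma/p}\|w\|_{X_\gamma}$.*

(b) *Let $n\ge2$ and $1/2<\gamma<\infty$. Then $N_w(\lambda)^p\le C|\lambda|^{-1/2}\delta(\lambda)^{1/2-\gamma}\|w\|_p^p$.*

Part (b), due to Frank [F2], is used only in Section 5.

*Proof.* By scaling we may assume $|\lambda|=1$.

**The radial range: (a) with $\gamma>1/2$.** Replacing $w$ by $w^\sharp$, we may assume that $w$ is radial. Write $\lambda=k^2$ with $\operatorname{Im}k>0$.

Decompose $L^2(\mathbb R^n)$ into the subspaces $\{r^{1-n/2}f(r)Y:f\in L^2(r\,dr)\}$, where $Y$ runs through an orthonormal basis of spherical harmonics. If $Y$ has degree $\ell$, then $R_0(\lambda)$ acts on $f$ with kernel
$$\tfrac{i\pi}2\,J_\nu(k\min(r,r'))\,H^{(1)}_\nu(k\max(r,r')),\qquad\nu=\ell+\tfrac n2-1 .$$
Multiplication by $w^{1/2}$ respects this decomposition. Lemma 1 bounds each kernel by a rank-one kernel, and $|\lambda r^2-\nu^2|\ge|r^2-\nu^2|$. Hence
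$$N_w(\lambda)\le\sup_\nu\int_0^\infty\frac{w(r)\,r\,dr}{|r^2-\nu^2|^{1/2}}=\sup_\nu\int_0^\infty w\,\omega_\nu\,d\mu,\tag{2}$$
where $d\mu=r^{n-1}dr$ and $\omega_\nu(r)=r^{2-n}|r^2-\nu^2|^{-1/2}$. For $\nu>0$ we have $\omega_\nu(r)=\nu^{1-n}\omega_1(r/\nu)$.

Suppose $1/2<\gamma<n/2$ and $n\ge3$. Then $p>n/2$, $p>2$ and $p<n$. These are exactly the conditions for $\omega_1\in L^{p'}(\mu)$ near $0$, $1$ and $\infty$, respectively. Since $\nu\ge1/2$,
$$\|\omega_\nu\|_{L^{p'}(\mu)}=\nu^{1-n/p}\|\omega_1\|_{L^{p'}(\mu)}\le C .$$
Hölder's inequality in (2) gives the claim.

Suppose $\gamma=n/2$. We have $\omega_0=r^{1-n}\in L^{n',\infty}(\mu)$. Also $\omega_1\le C\omega_0$ away from $r=1$, and $\omega_1\le C|r-1|^{-1/2}$ near $r=1$. Since $n'\le2$, this gives $\omega_1\in L^{n',\infty}(\mu)$. All $\omega_\nu$ with $\nu>0$ have the same norm in that space. Hölder's inequality for $L^{n,1}$ and $L^{n',\infty}$ gives the claim.

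**The remaining cases.** By monotone approximation, assume that $w$ is a simple function supported on a set of finite measure. Write $\lambda=-\kappa^2$ with $\operatorname{Re}\kappa>0$. Then $\delta(\lambda)\le|\lambda-1|=2\operatorname{Re}\kappa$. Put
$$T(s)=w^{s/2}(-\Delta+\kappa^2)^{-s}w^{s/2},$$
with principal powers, and with $w^{s/2}=0$ where $w=0$.

By Plancherel's theorem, $\|T(s)\|=O(e^{\pi|\operatorname{Im}s|})$ on every strip $0\le\operatorname{Re}s\le\sigma$, with constant $1$ on $\operatorname{Re}s=0$. For $\sigma>1$, the three-lines theorem applied to $e^{s^2}\langle f,T(s)g\rangle$ gives
$$\|T(s)\|\le Me^{C|\operatorname{Im}s|}\ \text{ on }\operatorname{Re}s=\sigma\quad\Longrightarrow\quad N_w(\lambda)^\sigma\le CM.\tag{3}$$

Write $s=\frac{n+1}2+\zeta$ with $\eta=\operatorname{Re}\zeta>-1$. For the moment let $\kappa>0$. The heat kernel shows that $(-\Delta+\kappa^2)^{-s}$ is convolution with
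$$E_s(x)=\frac{(4\pi)^{-n/2}}{\Gamma(s)}\int_0^\infty t^{\zeta-1/2}e^{-\kappa^2t-|x|^2/4t}\,dt .$$
Insert the Gamma integral
$$e^{-|x|^2/4t}=\frac{(4t)^{-\zeta-1}}{\Gamma(\zeta+1)}\int_{|x|}^\infty(u^2-|x|^2)^\zeta e^{-u^2/4t}\,2u\,du .$$
Integrate in $t$ using $u\int_0^\infty t^{-3/2}e^{-\kappa^2t-u^2/4t}dt=2\sqrt\pi\,e^{-\kappa u}$, and then substitute $u=|x|+\tau/\kappa$. This yields the classical formula
$$E_s(x)=\frac{\sqrt\pi\,4^{-\zeta}\kappa^{-2\zeta-1}}{(4\pi)^{n/2}\,\Gamma(s)\Gamma(\zeta+1)}\;e^{-\kappa|x|}\int_0^\infty e^{-\tau}\tau^\zeta(\tau+2\kappa|x|)^\zeta\,d\tau.\tag{4}$$

For $|\kappa|=1$ and $\operatorname{Re}\kappa>0$ we have $\max(\tau,2|x|)\le\bigl|\tau+2\kappa|x|\bigr|\le\tau+2|x|$. With Stirling's formula, this bounds the right side of (4) in modulus by
$$Ce^{C|\operatorname{Im}s|}\,e^{-|x|\operatorname{Re}\kappa}\times\begin{cases}(1+|x|)^\eta,&\eta\ge0,\\ 1,&-\frac12<\eta\le0,\\ |x|^{-1/2},&\eta=-\frac34.\end{cases}\tag{5}$$
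The same bounds hold locally uniformly in $\operatorname{Re}\kappa>0$, and they are integrable in $x$. So the Fourier transform of the right side of (4) is holomorphic in $\kappa$. By analytic continuation, (4) is the kernel of $(-\Delta+\kappa^2)^{-s}$ for all $\operatorname{Re}\kappa>0$.

If $\gamma>0$, take $\sigma=p$, so that $\eta=\gamma-1/2$. By Cauchy–Schwarz, $\|T(s)\|\le\|E_s\|_\infty\|w\|_p^p$. Now (3) and (5) give
$$N_w(\lambda)^p\le C\,\delta(\lambda)^{-\max(\gamma-1/2,\,0)}\|w\|_p^p .$$
This proves (b), and (a) for $0<\gamma\le1/2$.

If $\gamma=0$ and $n\ge3$, take $\sigma=\frac n2-\frac14>1$, so that $\eta=-\frac34$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|x|^{-1/2}$ maps $L^a$ to $L^{a'}$, where $\frac1a=1-\frac1{4n}=\frac12+\frac\sigma n$. By Hölder's inequality and (5), we may take $M=C\|w\|_{n/2}^\sigma$ in (3). ∎

## 4. From the resolvent to the spectrum

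Factor $V=\mathcal B^*\mathcal A$, where $\mathcal A,\mathcal B$ are matrix-valued functions that multiply $H^1$ boundedly into $L^2$. For a rigid potential we take $\mathcal A=|v|^{1/2}A$ and $\mathcal B=\overline{\operatorname{sgn}v}\,|v|^{1/2}B$. Define
$$D_V\psi=D\psi+\mathcal B^*\mathcal A\psi,\qquad\operatorname{dom}D_V=\{\psi\in L^2:\ \mathcal A\psi\in L^2,\ D\psi+\mathcal B^*\mathcal A\psi\in L^2\},$$
where the sum is taken in $H^{-1}$.

The paper [MS] uses the pseudo-Friedrichs extension of [HK], which requires $\mathcal A,\mathcal B$ to map $H^{1/2}$ to $L^2$. Under that condition every $\psi\in\operatorname{dom}D_V$ has $D\psi\in H^{-1/2}$, hence $\psi\in H^{1/2}$, and the two definitions agree. The condition can fail for $v\in L^p$ with $p<n$. Our definition covers every potential in the Main Theorem.

For $z\notin\Sigma$, the resolvent
$$R(z)=(D-z)^{-1}=(D+z)R_0(z^2-m^2)$$
maps $H^s$ to $H^{s+1}$. So $\mathcal AR(z)$ and $R(z)\mathcal B^*$ are bounded on $L^2$. Put $K(z)=\mathcal AR(z)\mathcal B^*$, with $\mathcal A$ acting pointwise.

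**Lemma 3.** *Suppose that for each $z\notin\Sigma$ the operator $K(z)$ is bounded on $L^2$, with adjoint $\mathcal BR(\bar z)\mathcal A^*$.*

(a) *If $z\in\mathbb C$ is an eigenvalue of $D_V$, then $\liminf_{\varepsilon\downarrow0}\|K(z+i\varepsilon)\|\ge1$.*

(b) *If $z\notin\Sigma$ and $\|K(z)\|<1$, then $D_V$ is closed and densely defined, and $z\notin\sigma(D_V)$.*

(c) *If $\sup_{z\notin\Sigma}\|K(z)\|<1$, then $\sigma(D_V)=\sigma_c(D_V)=\Sigma$.*

*Proof.* (a) Let $\psi$ be an eigenfunction and $\varphi=\mathcal A\psi$. Then $\varphi\ne0$, because $D$ has no eigenvalues. For the same reason, the spectral theorem gives
$$\psi+R(z+i\varepsilon)\mathcal B^*\varphi=-i\varepsilon R(z+i\varepsilon)\psi\to0\quad\text{in }L^2 .$$
So every sequence $\varepsilon\downarrow0$ has a subsequence along which $K(z+i\varepsilon)\varphi\to-\varphi$ almost everywhere. Fatou's lemma gives the claim.

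(b) The equation $(D_V-z)\psi=f$ is equivalent to the system
$$\psi=R(z)(f-\mathcal B^*\varphi),\qquad(1+K(z))\varphi=\mathcal AR(z)f,\qquad\varphi\in L^2,$$
and then $\varphi=\mathcal A\psi$. Hence $D_V-z$ has the bounded inverse
$$R_V(z)=R(z)-R(z)\mathcal B^*(1+K(z))^{-1}\mathcal AR(z).\tag{6}$$
The adjoint of (6) is the same formula at $\bar z$, with $\mathcal A$ and $\mathcal B$ exchanged. In particular $R_V(z)^*$ is injective. So $D_V$ is densely defined, and $D_V^*$ is the operator obtained by exchanging $\mathcal A$ and $\mathcal B$.

(c) By (a), neither $D_V$ nor $D_V^*$ has eigenvalues. With (b), this gives $\sigma(D_V)=\sigma_c(D_V)\subset\Sigma$. Suppose $x\in\Sigma\setminus\sigma(D_V)$, and let $z=x+i\varepsilon$. Then
$$\mathcal AR(z)=(1+K(z))\,\mathcal AR_V(z)=(1+K(z))\,\mathcal AR_V(i)\,\bigl[1+(z-i)R_V(z)\bigr]$$
stays bounded as $\varepsilon\downarrow0$. By the same argument for $D_V^*$, so does $R(z)\mathcal B^*=(\mathcal BR(\bar z))^*$. Then (6) shows that $R(z)$ stays bounded, which contradicts $\|R(z)\|=1/\varepsilon$. ∎

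**Proof of the Main Theorem.** For a rigid potential the derivatives in $A(D+z)B^*$ drop out, so
$$K(z)=A(m\beta+z)B^*\;|v|^{1/2}R_0(z^2-m^2)|v|^{1/2}\operatorname{sgn}v.\tag{7}$$
The same computation applies to $\mathcal BR(\bar z)\mathcal A^*$, so the hypothesis of Lemma 3 holds. Since $AB^*=0$, Proposition 2(a) gives
$$\|K(z)\|\le Cm\,|z^2-m^2|^{-\gamma/p}\|v\|_{X_\gamma}.$$
For $\gamma>0$, Lemma 3(a) gives part 1, which is trivial at $z=\pm m$. Lemma 3(b) at $z=iy$, with $y$ large, shows that $D_V$ is closed and densely defined. For $\gamma=0$, Lemma 3(c) gives part 2. ∎

## 5. The other theorems of Mizutani and Schiavone

Theorem numbers in this section refer to [MS].

### 5.1. Rigid potentials

For $n\ge2$ let $X=X_{n/2}$, and let $1/C_0$ be the corresponding constant in Proposition 2(a). For $n=1$, the kernel $e^{-\kappa|x|}/2\kappa$ gives the same estimate with $X=L^1$ and $C_0=2$, as in [AAD].

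Let $\varkappa(z)$ be a continuous upper bound for the norm of $A(m\beta+z)B^*$. Let $z$ be an eigenvalue and put $\lambda=z^2-m^2$. By (7), Proposition 2, Lemma 3(a) and the trivial bound $N_w(\lambda)\le\|w\|_\infty/\delta(\lambda)$,
$$|\lambda|^{1/2}\le\varkappa(z)\,\|v\|_X/C_0,\tag{8}$$
$$|\lambda|^{1/2}\delta(\lambda)^{\gamma-1/2}\le C\varkappa(z)^p\|v\|_p^p\quad(n\ge2,\ \gamma>\tfrac12),\qquad\delta(\lambda)\le\varkappa(z)\|v\|_\infty.\tag{9}$$
These contain the remaining rigid cases.

- If $AB^*=0$, take $\varkappa=m$. Then (8) is Theorem 1, as corrected in Section 5.3, and (9) is Theorem 3.
- If $AB^*=0$ and $mA\beta B^*=0$, then $K=0$, and Lemma 3(c) gives Theorem 4.
- If $A\beta B^*=0$, take $\varkappa=|z|$. This gives Theorems 5 and 6.
- In general, take $\varkappa=\max_\pm|z\pm m|$. This gives Theorems 7 and 8.

For the discs in Theorem 7, note that if $m>0$ and $0\le\vartheta<1$, then
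$$\min_\pm|z\pm m|\le\vartheta\max_\pm|z\pm m|\tag{10}$$
describes the two closed discs with centres $\pm m\frac{1+\vartheta^2}{1-\vartheta^2}$ and radius $\frac{2m\vartheta}{1-\vartheta^2}$. Inequality (8) is (10) with $\vartheta=\|v\|_X^2/C_0^2$.

If $m=0$, then $\|K(z)\|\le\|v\|_X/C_0$. So Lemma 3(c) gives the stability assertions of Theorems 5 and 7.

### 5.2. General potentials

Theorem 9 concerns an arbitrary matrix potential with $w=|V|^\sharp$ small in $L^{n,1}$, where $n\ge2$. It needs the gradient estimate
$$\|w^{1/2}\partial_jR_0(\lambda)w^{1/2}\|\le C\|w\|_{L^{n,1}},\tag{11}$$
which we deduce from Proposition 2(a).

Scale to $|\lambda|=1$. Let $Q$ be a Fourier multiplier with a real $C_c^\infty$ symbol equal to $1$ on $|\xi|\le2$. Split
$$\partial_jR_0=\partial_j(1-Q^2)R_0+(\partial_jQ)R_0Q .$$
The first term has symbol $O(|\xi|^{-1})$. By the embedding $\dot H^{1/2}\subset L^{2n/(n-1)}$, it contributes at most $C\|w\|_n$.

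The kernels of $Q$ and $\partial_jQ$ are bounded by $C\Phi$, where $\Phi=(1+|x|)^{-n-1}$. Put $\tilde w=w*\Phi$. By Cauchy–Schwarz,
$$\int w\,(\Phi*|u|)^2\le\|\Phi\|_1\int\tilde w\,|u|^2 .$$
So $w^{1/2}Q$ and $w^{1/2}\partial_jQ$ both have the form $U\tilde w^{1/2}$ with $\|U\|\le C$. The second term therefore contributes at most $CN_{\tilde w}(\lambda)$. The weight $\tilde w$ is radial, and $\|\tilde w\|_{L^{n,1}}\le C\|w\|_{L^{n,1}}$ by Minkowski's inequality. This proves (11).

The polar decomposition gives $V=\mathcal B^*\mathcal A$ with $|\mathcal A|,|\mathcal B|\le w^{1/2}$. These factors map $H^{1/2}$ to $L^2$, so Lemma 3 applies. By (11) and Proposition 2(a), there is $C_1>0$, depending only on $n$, such that
$$\|K(z)\|\le\frac{\|V\|_X}{2C_1}\Bigl(1+\frac{\max_\pm|z\pm m|}{|z^2-m^2|^{1/2}}\Bigr).$$
Let $0<\|V\|_X<C_1$. For $m>0$, Lemma 3(a) gives (10) with $\vartheta=(2C_1/\|V\|_X-1)^{-2}$. For $m=0$, Lemma 3(c) gives spectral stability. This is Theorem 9.

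### 5.3. The link with Schrödinger operators, and a correction

Let $n$ be odd and $m>0$. In the standard representation, $\alpha_j=\sigma_1\otimes\tau_j$ for suitable matrices $\tau_j$, and $\beta=\sigma_3\otimes I$, where $\sigma_1,\sigma_3$ are Pauli matrices. Put
$$e_\pm=(1,\pm1)^T/\sqrt2,\qquad A=e_+e_-^*\otimes I,\qquad B=e_+e_+^*\otimes I .$$
Then $V=vB^*A$ is rigid and $AB^*=0$, while $B^*A$ and $A\beta B^*$ are nonzero.

Take a unit vector $e$ in the range of $B$, a function $u\in H^1$, and $\psi=(D+z)(ue)$. Then $A\psi=mue$, and
$$(D+V-z)\psi=\bigl(-\Delta u+mvu-(z^2-m^2)u\bigr)e .$$
So $z$ is an eigenvalue of $D_V$ whenever $z^2-m^2$ is an eigenvalue of $-\Delta+mv$. This is the implication mentioned in the introduction.

Now take $n=1$ and $v=-\frac1{2\varepsilon}\mathbf 1_{[-\varepsilon,\varepsilon]}$, so that $\|v\|_1=1$. As $\varepsilon\to0$, the lowest eigenvalue of $-\Delta+mv$ tends to $-m^2/4$. Hence the bound
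$$|z^2-m^2|^{1/2}\le\tfrac m2\|v\|_1$$
given by (8) is sharp. Theorem 1 in the arXiv version of [MS] omits the factor $m$. As printed, it follows from (8) when $m\le1$ and is false when $m>1$.
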